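\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[Eulerian tours and $(p,n-1,n)$-dipoles]{Eulerian Tours and an Elementary Solution of the $(p,n-1,n)$-dipole Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cyc}{\operatorname{cyc}}

\begin{document}

\begin{abstract}
Jackson and Sloss enumerated $(p,n-1,n)$-dipoles in every orientable surface by evaluating generalized characters of the symmetric group. This paper gives a short, self-contained proof of their theorem by direct counting. Deleting one symbol turns a dipole into the product of a full cycle and a fixed permutation with two cycles, of lengths $p-1$ and $n-p$. Such products are counted by means of Eulerian tours. The generating series is obtained as a signed sum of four binomial coefficients, to which the expressions of Jackson and Sloss telescope. The deletion also gives a genus-preserving bijection between $(p,n-1,n)$-dipoles and $(n+1-p,n-1,n)$-dipoles, for which they had asked.
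\end{abstract}

\maketitle

\section{Introduction}

Counting maps by genus amounts to counting products of permutations by their number of cycles. When the factors range over conjugacy classes, the problem is called \emph{central}, and both algebraic and bijective methods are available. Prescribing the relative position of two edges of a map usually destroys centrality. This paper concerns a problem of that kind in which centrality can be restored, and the enumeration then completed, by elementary means.

\subsection{The $(p,q,n)$-dipole problem}

Throughout, a \emph{dipole} is a loopless graph on two vertices with a 2-cell embedding in an oriented surface, up to orientation-preserving homeomorphism. One vertex and one edge are designated as roots.

\begin{defn}[$(p,q,n)$-dipole]
A \emph{$(p,q,n)$-dipole} is a dipole with $n$ edges and a marked non-root edge which, in counterclockwise order, is the $p$th edge after the root edge at the root vertex, and the $q$th edge after the root edge at the other vertex.
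\end{defn}

The enumeration of these maps by genus originates in work of Constable \textit{et al.}~\cite{Constable} on Yang-Mills theory. Visentin and Wieler \cite{VW} found exact formulae in genus one and two. For $q=n-1$, Jackson and Sloss \cite[Theorem 5.4]{JS} found the answer in every genus. Their proof takes place in the centralizer of $\mathfrak{S}_{n-1}$ in $\mathbb{C}[\mathfrak{S}_n]$. It uses the idempotents of that algebra, Jucys-Murphy elements, and a case-by-case evaluation of three families of generalized characters by Strahov's Murnaghan-Nakayama rule. They deduced that the answer is invariant under $p\mapsto n+1-p$, and asked for a combinatorial reason.

We first show that the case $q=n-1$ is a central problem in $\mathfrak{S}_{n-1}$ (Lemma \ref{lem:encoding}), and then solve that problem by counting trees (Lemma \ref{lem:central}). The outcome is a four-term formula (Theorem \ref{thm:main}), from which we recover the expressions of Jackson and Sloss (Corollary \ref{cor:JS}). The symmetry is explained by a conjugation (Theorem \ref{thm:symmetry}). Apart from the standard description of maps by permutations, the only result assumed is Vandermonde's convolution.

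\subsection{Products with a full cycle}

The central problem in question is to count the full cycles $\tau$ by the number of cycles of $\tau\alpha$, for a fixed permutation $\alpha$. Its answer is known, and we claim no novelty for the statement of Lemma \ref{lem:central}. It is equivalent, by inclusion-exclusion, to a formula that Stanley \cite[Theorem 3.1]{Stanley} derived from hook characters and the hook-content formula. The subsets that index our sum appear, as ``strictly dotted'' permutations, in a problem of Jackson \cite{Jackson} which relates them to ordered partitions of the cycles of a permutation.

The closest combinatorial work is that of Bernardi and Morales \cite{BM}, who reproved and extended formulae of Schaeffer and Vassilieva \cite{SV} and Morales and Vassilieva \cite{MV} for coloured factorizations of a full cycle. Like them, we read a coloured product as an Eulerian tour and apply the BEST bijection \cite{BEST}. This idea is due to Lass \cite{Lass} and was developed by Bernardi \cite{Bernardi}. In \cite{BM} every factor is coloured, so that a prescribed cycle type is reached through a symmetry theorem for tree-rooted constellations and a change of basis of symmetric functions. We avoid both steps by leaving $\alpha$ fixed and uncoloured, and by sorting the tours according to their set of last exits. The tours with a given set of last exits are then counted by a single product, using Pitman's device \cite{Pitman} of building a tree one edge at a time.

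\subsection{Organization of the paper}

Section \ref{sec:background} fixes notation and proves two elementary facts about directed graphs. Section \ref{sec:encoding} reduces the dipole problem to a central one, which is solved in Section \ref{sec:central}. Section \ref{sec:applications} derives the generating series and the symmetry.

\section{Background on Tours and Trees}
\label{sec:background}

Let $[N]:=\{1,\ldots,N\}$, and let $\mathcal{C}_{(N)}$ be the set of $N$-cycles in $\mathfrak{S}_N$. Permutations are multiplied from right to left, and $\cyc(\pi)$ is the number of cycles of $\pi$. Digraphs are finite and may have loops and parallel arcs. An arc $x\to y$ has \emph{tail} $x$ and \emph{head} $y$.

\subsection{Eulerian tours}

An \emph{Eulerian tour from $r$} is a walk that begins and ends at the vertex $r$ and uses every arc once. Its \emph{exit list} at a vertex $v$ consists of the arcs leaving $v$, in order of use. The following is the classical BEST bijection, with its usual proof.

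\begin{lemma}
\label{lem:BEST}
Let $r$ be a vertex of a digraph in which every vertex has equal, non-zero, in-degree and out-degree. Suppose that the arcs leaving each vertex are arranged in a list. These are the exit lists of an Eulerian tour from $r$ if and only if, from every other vertex, repeatedly following the last arc of the current list leads to $r$. The tour is then unique.
\end{lemma}

\begin{proof}
If the last exit of a tour from $v$ leads to $w\neq r$, then the last exit from $w$ occurs later. Following last exits must therefore lead to $r$.

Conversely, start at $r$ and always take the first unused arc of the current list, as any tour with these lists must. Since in-degrees equal out-degrees, the walk can stop only at $r$. Call a vertex \emph{exhausted} if all arcs leaving it, and hence all arcs entering it, have then been used. The vertex $r$ is exhausted. If the last arc in the list of $v$ enters an exhausted vertex, then that arc was used, so $v$ is exhausted. By the hypothesis, every vertex is exhausted.
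\end{proof}

\subsection{Completions of a forest}

By a \emph{forest} we mean a digraph with no directed cycle (in particular, no loop) in which every vertex has out-degree at most one. Each component has exactly one \emph{sink}, a vertex of out-degree zero. A \emph{tree} is a connected forest. A \emph{completion} of a forest is a set of new arcs, no two with the same head, whose addition produces a tree.

\begin{lemma}
\label{lem:completions}
A forest on $[N]$ with $k-1$ arcs has $N!/k!$ completions.
\end{lemma}

\begin{proof}
The forest has $N-k+1$ components, so a completion has $N-k$ arcs. Add these one at a time. When $j$ have been added, the head of the next may be any of the $N-j$ vertices that is not yet the head of a new arc. The result is again a forest exactly when the tail is the sink of one of the $N-k-j$ components not containing that head. There are thus
\[
\prod_{0\leq j<N-k}(N-j)(N-k-j)=\frac{N!}{k!}\,(N-k)!
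\]
sequences of choices, and each completion arises from $(N-k)!$ of them.
\end{proof}

\section{A central encoding for the $(p,n-1,n)$-dipole problem}
\label{sec:encoding}

Let $2\leq p\leq n-1$. Label the edges of a $(p,n-1,n)$-dipole so that the root edge is $n$ and the counterclockwise order at the root vertex is $C:=(1,2,\ldots,n)$. The marked edge is then $p$. In the standard encoding \cite{KL}, the dipole is identified with the counterclockwise order $\sigma\in\mathcal{C}_{(n)}$ at the other vertex, and its faces are the cycles of $\sigma C$. By Euler's formula, it has genus $g$ exactly when $\cyc(\sigma C)=n-2g$. The only constraint on $\sigma$ is $\sigma^{n-1}(n)=p$, that is, $\sigma(p)=n$.

Deleting $n$ from the cycle $\sigma$ is therefore a bijection onto $\mathcal{C}_{(n-1)}$. If the resulting cycle $\tau$ is regarded as fixing $n$, then $\sigma=\tau\,(p,n)$, a factorization also used in \cite[Section 3]{JS}. Now let
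\[
\alpha_p:=(1,\ldots,p-1)(p,\ldots,n-1).
\]
Then $(p,n)\,C=(1,\ldots,p-1,n)(p,\ldots,n-1)=\alpha_p\,(p-1,n)$, and so
\[
\sigma C=\tau\alpha_p\,(p-1,n).
\]
Since $\tau\alpha_p$ fixes $n$, the transposition simply inserts $n$ after $p-1$ in a cycle of $\tau\alpha_p$. Hence $\sigma C$ has as many cycles on $[n]$ as $\tau\alpha_p$ has on $[n-1]$. This proves the following.

\begin{lemma}
\label{lem:encoding}
For $2\leq p\leq n-1$, the $(p,n-1,n)$-dipoles of genus $g$ are in bijection with the cycles $\tau\in\mathcal{C}_{(n-1)}$ for which $\tau\alpha_p\in\mathfrak{S}_{n-1}$ has $n-2g$ cycles.
\end{lemma}

\section{An explicit formula for products with a full cycle}
\label{sec:central}

\begin{lemma}
\label{lem:central}
For $\alpha\in\mathfrak{S}_N$,
\[
\sum_{\tau\in\mathcal{C}_{(N)}}t^{\cyc(\tau\alpha)}=(N-1)!\sum_{T}\binom{t}{|T|+1},
\]
where $T$ ranges over the subsets of $[N]$ that contain no entire cycle of $\alpha$.
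\end{lemma}

\begin{proof}
Both sides are polynomials, so we may assume that $t$ is a positive integer. Given a colouring $f\colon[N]\to[t]$, let $G_f$ be the digraph on the colours used by $f$ which has, for each $x\in[N]$, an arc labelled $x$ from $f(x)$ to $f(\alpha(x))$. The in-degree and the out-degree of a colour $v$ both equal $|f^{-1}(v)|$. We count, in two ways, the pairs consisting of a colouring $f$ and an Eulerian tour of $G_f$ from any vertex.

\smallskip
\noindent\textbf{First count}: An ordering $x_1,\ldots,x_N$ of $[N]$ is a tour of $G_f$ exactly when $f(\alpha(x_i))=f(x_{i+1})$ for all $i$ modulo $N$. With $\tau:=(x_N,\ldots,x_1)$, this says that $f$ is constant on the cycles of $\alpha\tau$, a conjugate of $\tau\alpha$. Each $\tau$ arises from $N$ orderings, so the number of pairs is $N\sum_\tau t^{\cyc(\tau\alpha)}$.

\smallskip
\noindent\textbf{Second count}: By Lemma \ref{lem:BEST}, a pair that uses $k$ colours is specified by
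\begin{enumerate}
\item[(a)] a partition of $[N]$ into $k$ non-empty lists, one of them distinguished, such that from any other list, repeatedly passing from the last entry $x$ to the list containing $\alpha(x)$ leads to the distinguished list; and
\item[(b)] an assignment of distinct colours to the lists, in one of $k!\binom{t}{k}$ ways.
\end{enumerate}
Given the lists, let $T$ be the set of last entries of the $k-1$ undistinguished ones. Let $F_T$ be the digraph on $[N]$ with arcs $x\to\alpha(x)$ for $x\in T$, and add to it an arc from each non-final entry of a list to the next entry. Every element now has one outgoing arc, except for the last entry of the distinguished list, and the condition in (a) says precisely that this digraph is a tree. In other words, it says that $F_T$ is a forest and that the added arcs are a completion of it. Note that $F_T$ is a forest if and only if $T$ contains no cycle of $\alpha$.

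Conversely, take any such $T$ of size $k-1$ and any completion of $F_T$. The $N-k$ new arcs have distinct heads, have distinct tails, and form no cycle, so they partition $[N]$ into $k$ lists. The last entries are the elements of $T$ together with the sink of the tree, whose list we distinguish. The two constructions are mutually inverse.

By Lemma \ref{lem:completions}, each such $T$ accounts for $\frac{N!}{k!}\cdot k!\binom{t}{k}=N!\binom{t}{|T|+1}$ pairs. Equating the two counts and dividing by $N$ gives the result.
\end{proof}

\section{Applications to Dipoles}
\label{sec:applications}

\subsection{The generating series}

For fixed $n$, write $b_k:=\binom{t+n-k-1}{n}$.

\begin{thm}
\label{thm:main}
For $2\leq p\leq n-1$, the number of $(p,n-1,n)$-dipoles of genus $g$ is $(n-2)!\,[t^{n-2g}]D_{n,p}(t)$, where
\[
D_{n,p}(t)=\binom{t+n-1}{n}-\binom{t+n-p}{n}-\binom{t+p-1}{n}+\binom{t}{n}.
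\]
\end{thm}

\begin{proof}
By Lemmas \ref{lem:encoding} and \ref{lem:central}, it suffices to show that $D_{n,p}(t)$ is the sum of $\binom{t}{|T|+1}$ over the sets $T\subseteq[n-1]$ containing neither cycle of $\alpha_p$. The sum over all $T$ that contain a given set of size $s$ is, by Vandermonde's convolution,
\[
\sum_{j}\binom{n-1-s}{j}\binom{t}{n-j}=b_s,
\]
where $j$ is the size of the complement of $T$. The cycles of $\alpha_p$ have lengths $p-1$ and $n-p$, so inclusion-exclusion gives $b_0-b_{p-1}-b_{n-p}+b_{n-1}$, which is $D_{n,p}(t)$.
\end{proof}

It remains to put the series in the form stated in \cite{JS}.

\begin{cor}[Jackson and Sloss {\cite[Theorem 5.4]{JS}}]
\label{cor:JS}
For $2\leq p\leq\frac n2$,
\begin{align*}
D_{n,p}(t)&=\binom{t+n-1}{n}+\sum_{p\leq k\leq n-p-1}\frac{(n-1)(n-p)}{k(n-k-1)}\binom{t+n-k-1}{n}\\
&\qquad+\binom tn-\sum_{p-1\leq k\leq n-p-1}\frac{n-p}{(n-k-1)(k+1)}\,t\binom{t+n-k-2}{n-1},
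\end{align*}
and for $\frac n2<p\leq n-1$,
\begin{align*}
D_{n,p}(t)&=\binom{t+n-1}{n}-\sum_{n-p\leq k\leq p-1}\frac{(n-1)(n-p)}{k(n-k-1)}\binom{t+n-k-1}{n}\\
&\qquad+\binom tn+\sum_{n-p\leq k\leq p-2}\frac{n-p}{(n-k-1)(k+1)}\,t\binom{t+n-k-2}{n-1}.
\end{align*}
\end{cor}

\begin{proof}
We have $b_k=\frac{t+n-k-1}{n}\binom{t+n-k-2}{n-1}$ and $b_{k+1}=\frac{t-k-1}{n}\binom{t+n-k-2}{n-1}$, so
\[
t\binom{t+n-k-2}{n-1}=(k+1)b_k+(n-k-1)b_{k+1}.
\]
In either expression, the summands of the first and second sums are therefore
\[
(n-p)\left(\frac{b_k}{n-k-1}+\frac{b_k}{k}\right)
\quad\text{and}\quad
(n-p)\left(\frac{b_k}{n-k-1}+\frac{b_{k+1}}{k+1}\right),
\]
respectively. The sums have opposite signs, and everything cancels except the two extreme terms of the longer sum, which is the one subtracted. These terms are $(n-p)\frac{b_{p-1}}{n-p}$ and $(n-p)\frac{b_{n-p}}{n-p}$. Both expressions thus equal $b_0+b_{n-1}-b_{p-1}-b_{n-p}$.
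\end{proof}

In \cite{JS} the value $p=\frac n2$ is included in both ranges. The first expression is correct there, as we have shown. The second is correct there only if its last sum, from $k=p$ to $k=p-2$, is read as minus the term with $k=p-1$, in which case it coincides with the first.

The value $p=1$, which lies outside both ranges, needs no further work. In the notation of Section \ref{sec:encoding}, we then have $\sigma C=\tau\,(1,\ldots,n-1)$, in which the fixed point $n$ is a face. Lemma \ref{lem:central} gives the series $t(b_0-b_{n-1})$ in place of $D_{n,p}(t)$.

\subsection{A bijection for the symmetry}

The symmetry \cite[Theorem 5.5]{JS} is visible in Theorem \ref{thm:main}, but it can be proved without any enumeration.

\begin{thm}
\label{thm:symmetry}
Let $2\leq p\leq n-1$ and $p'=n+1-p$. Let $\rho\in\mathfrak{S}_{n-1}$ be addition of $n-p$ modulo $n-1$. In the encoding of Lemma \ref{lem:encoding}, the map $\tau\mapsto\rho\tau\rho^{-1}$ is a genus-preserving bijection from $(p,n-1,n)$-dipoles to $(p',n-1,n)$-dipoles.
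\end{thm}

\begin{proof}
Conjugation by $\rho$ permutes $\mathcal{C}_{(n-1)}$. It sends $(1,\ldots,p-1)$ to $(p',\ldots,n-1)$, and $(p,\ldots,n-1)$ to $(1,\ldots,p'-1)$. Hence $\rho\alpha_p\rho^{-1}=\alpha_{p'}$, and $(\rho\tau\rho^{-1})\alpha_{p'}$ is conjugate to $\tau\alpha_p$.
\end{proof}

The symbol $n$ may be deleted from one face and reinserted into another, so this bijection need not preserve face degrees. That agrees with the observation in \cite{JS} that the symmetry fails once face degrees are recorded.

\section{Concluding Comments}

The hypothesis $q=n-1$ was used only in Section \ref{sec:encoding}, where it makes $\tau$ an unrestricted full cycle. For $1<q<n-1$, the same transposition cuts $\sigma$ into two non-trivial cycles, and Lemma \ref{lem:central} does not apply. A method for general $q$, recursive in the genus, is given in \cite{JS2}. The generalized character evaluations of \cite{JS}, and their applications to face degrees and to decompositions of a full cycle, are not needed for the genus distribution and have not been reproved here.

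\end{document}
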